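\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\uC}{\underline{\C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\Pure}{\mathsf{Pure}}
\newcommand{\Dmix}{D^{\mathrm{mix}}}
\newcommand{\Pmix}{\mathsf{P}^{\mathrm{mix}}}
\newcommand{\Kb}{K^{\mathrm{b}}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\simto}{\overset{\sim}{\to}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
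\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}

\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Decomposable translations of simple highest weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the action of projective functors on simple modules in category $\cO$ by means of pure sheaves. In type $\mathsf{A}$, we construct modules $\theta_xL(y)$ that decompose in the same way as any given tensor product of fundamental representations of $\GL_p$. In particular, the indecomposability conjecture of Kildetoft--Mazorchuk fails for $\fsl_n$ for every $n \ge 8$. For any finite Coxeter group, we show that the degree zero endomorphisms of $\theta_xL(y)$ form a semisimple algebra.
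\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

In their study of projective functors on parabolic category $\cO$, Kildetoft and Mazorchuk~\cite{KM} proposed the following \emph{indecomposability conjecture}. Consider the principal block $\cO_0$ for $\fsl_n(\C)$, with its simple modules $L(y)$ and its indecomposable projective functors $\theta_x$, both indexed by the symmetric group $\fS_n$. Then $\theta_xL(y)$ should always be indecomposable or zero.

In this paper, we disprove this conjecture. We build graded category $\cO$ from pure sheaves and study it by restriction to strata; a similar description appears in Achar--Riche~\cite{AR} and Makisumi~\cite{Mak}. From this point of view, $\theta_xL(y)$ is the image of a map from a costalk to a stalk. For suitable $x$ and $y$, it is determined by the cohomology of one smooth variety together with one Euler class.

Write $\End^0$ for degree zero endomorphisms in graded category $\cO$. Our main result is the following (see Theorem~\ref{thm:main} and Proposition~\ref{prop:a7}).

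\begin{thm*}
Let $p, r \ge 2$, let $0 < c_1, \ldots, c_r < p$, and let $n \ge pr^2$. Let $y$ be the longest element of $(\fS_{pr})^r \subset \fS_n$. There exists $x \in \fS_n$ such that
\[
 \End^0(\theta_xL(y)) \cong \End_{\GL_p}(\Lambda^{c_1}\C^p \otimes \cdots \otimes \Lambda^{c_r}\C^p).
\]
For $n = 8$, $x = 84216375$, and $y = 43218765$, the module $\theta_xL(y)$ is a direct sum of two non-isomorphic indecomposable modules.
\end{thm*}

In particular, there is no bound on the number of distinct summands of $\theta_xL(y)$, nor on their multiplicities. We also prove a substitute for the conjecture, valid for every finite Coxeter group: the graded endomorphism algebra of $\theta_xL(y)$ vanishes in negative degrees and is semisimple in degree zero (see Theorem~\ref{thm:semisimple}).

\subsection{Motivation from representation theory}
\subsubsection{Earlier work}
The analogue of the conjecture already fails in type $\mathsf{B}_2$, where a left cell can meet a right cell in more than one element. This does not happen in type $\mathsf{A}$, and the results of~\cite{KM} imply the conjecture for the simple modules in the socle of a parabolic Verma module. Coulembier--Mazorchuk--Zhang~\cite{CMZ} gave several reformulations, and further cases were established there and by Ko--Mazorchuk--Mr{\dj}en~\cite{KMM}. Creedon--Mazorchuk~\cite{CM} extended the verification in small rank to $n \le 7$. Together with their result, our theorem shows that the conjecture holds for $\fsl_n$ if and only if $n \le 7$.

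\subsubsection{Relation to Kostant's problem}
Kostant's problem asks when the enveloping algebra surjects onto the adjointly finite endomorphisms of $L(y)$. For a Duflo involution $y$, K{\aa}hrstr\"om conjectured that this happens exactly when the nonzero modules $\theta_xL(y)$ are pairwise non-isomorphic. It is shown in~\cite{KMM} that this criterion is correct if one also requires these modules to be indecomposable. The indecomposability conjecture would therefore have proved the criterion in type $\mathsf{A}$. Our theorem rules out this approach, but it does not decide K{\aa}hrstr\"om's conjecture.

\subsection{Motivation from geometry}
The multiplicities in the decomposition theorem are ranks of intersection forms, as shown by de Cataldo--Migliorini~\cite{dCM}; see also~\cite{JMW}. When the relevant fiber is smooth, the form is given by an Euler class. Williamson~\cite{Wil} used fibers of this kind to produce torsion in the intersection cohomology of Schubert varieties, and we borrow this idea.

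We need to know more than a rank: our multiplicity spaces are modules over the cohomology ring of a Grassmannian. We arrange for this module to be the cohomology of a product of smaller Grassmannians, embedded by direct sum. Such a module is decomposable. It becomes indecomposable in equivariant cohomology, and this is how we see that it comes from a single $\theta_x$.

\subsection{Perspective: the Satake equivalence}
Two features of the argument come from geometric Satake. Cohomology classes act on our multiplicity spaces through the centralizer of a principal nilpotent element, as in the work of Ginzburg~\cite{Gin}. The equivariant deformation separates the tensor factors, as in the fusion product of Feigin--Loktev~\cite{FL}. We prove directly the elementary statements that we need.

\subsection{Contents}
Section~\ref{s:prelim} recalls the description of graded category $\cO$ by pure sheaves. In~\S\ref{s:translation} we develop the general theory of the modules $\theta_xL(y)$ for a finite Coxeter group. In~\S\ref{s:typeA} we specialize to symmetric groups and prove the main theorem. The smallest counterexample is worked out in~\S\ref{ss:a7}.

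\section{Preliminaries}
\label{s:prelim}

\subsection{Conventions}
Coefficients are in $\C$, except in the proof of Theorem~\ref{thm:semisimple}. We write $\{1\}$ for the grading shift, $\Hom^k(M,N) = \Hom(M, N\{k\})$, and $\Hom^\bullet = \bigoplus_k \Hom^k$. An indecomposable object \emph{occurs} in $M$ if one of its shifts is a direct summand of $M$. Permutations are written in one-line notation and composed from right to left.

\subsection{Background on the mixed derived category}
\label{ss:mixed}
Let $(W,S)$ be a finite Coxeter system, and let $R$ be the polynomial ring of its geometric representation. Denote by $\Pure$ the constructible category of Braden--MacPherson sheaves on the Bruhat graph~\cite[\S4.2, \S5.1]{Mak}. Equivalently, its objects are Soergel bimodules, and its graded morphism spaces are reduced modulo the left action of $R^{>0}$. The indecomposable objects are the shifts of the images $\cE_w$ of the bimodules $B_w$, for $w \in W$. Tensoring on the right with $B_w$ gives an endofunctor $(-) \ast \cE_w$, biadjoint to $(-) \ast \cE_{w^{-1}}$.

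The \emph{mixed derived category} is $\Dmix = \Kb\Pure$, with Tate twist $\langle 1 \rangle = \{-1\}[1]$. Recollement provides functors $i_y^*$ and $i_y^!$ for each stratum $y \in W$, and a perverse t-structure with heart $\Pmix$. Since Soergel's conjecture holds~\cite{EW14}, we have the following facts~\cite[Remark~3.12, Lemma~4.11, Theorem~5.11, Proposition~5.14]{Mak}.
\begin{enumerate}
 \item[\bf(M1)] The category $\Pmix$ is graded highest weight, its simple objects are the $\cE_w\langle k \rangle$, and $\Db\Pmix \cong \Dmix$.
 \item[\bf(M2)] The functors $i_y^*$ and $i_y^!$ send $\Pure$ to graded vector spaces. For $w \ne y$, the space $i_y^*\cE_w$ lives in degrees $< -\ell(y)$, and $i_y^!\cE_w$ lives in degrees $> -\ell(y)$.
\end{enumerate}
We write $\cP_y \in \Pmix$ for the projective cover of $\cE_y$.

For $W = \fS_n$, let $G = \GL_n(\C)$, and let $B$ be the upper triangular subgroup. By~\cite{Soe90, Soe00}, $\Pure$ is the category of direct sums of shifted intersection complexes of Schubert varieties in $G/B$. The functor $(-) \ast \cE_w$ is the integral transform whose kernel is the intersection complex of the $G$-orbit of $(B, wB)$. The usual stalks and costalks along Schubert cells satisfy {\bf (M2)}.

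\subsection{Background on category $\cO$}
\label{ss:catO}
By a \emph{module} we mean a linear functor from $\Pure$ to finite dimensional graded vector spaces, commuting with $\{1\}$. This is the same as a finite dimensional graded left module over $\End^\bullet(\bigoplus_w \cE_w)$. The simple module $L_y$ is characterized by $L_y(\cE_y) = \C$ and $L_y(\cE_w) = 0$ for $w \ne y$. Thus $L_y(\cF)$ is the graded multiplicity space of $\cE_y$ in $\cF$. Define
\[
 (\theta_xM)(\cF) := M(\cF \ast \cE_{x^{-1}}).
\]
The functor $\theta_x$ is exact and biadjoint to $\theta_{x^{-1}}$.

Suppose that $W$ is a Weyl group. Soergel's theorem~\cite{Soe90} (see also~\cite{BGS}) says that ungraded modules form a category equivalent to $\cO_0$. Here $L_y$ corresponds to $L(y) = L(y \cdot 0)$, the module $\Hom^\bullet(\cE_y,-)$ corresponds to its projective cover $P(y)$, and $\theta_x$ corresponds to the indecomposable projective functor of~\cite{BG} with $\theta_xP(1) \cong P(x)$. (One often uses contravariant functors instead; Verdier duality identifies the two models.) The endomorphism algebra of $\theta_xL(y)$ in $\cO_0$ is then $\End^\bullet(\theta_xL_y)$.

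\begin{rmk} \label{rmk:ks}
Suppose that $\End^k(M) = 0$ for $k < 0$, and that $\End^0(M)$ is a product of matrix algebras of sizes $n_1, \ldots, n_t$. Then $\End^{>0}(M)$ is the Jacobson radical of $\End^\bullet(M)$. Hence $M \cong \bigoplus_j N_j^{\oplus n_j}$, where the $N_j$ are indecomposable and pairwise non-isomorphic even as ungraded modules.
\end{rmk}

\section{Translations of simple modules}
\label{s:translation}

In this section, $W$ is any finite Coxeter group.

\subsection{Simple modules and recollement}
\label{ss:simple}
The mixed derived category gives two descriptions of $L_y$.

\begin{prop} \label{prop:simple}
For $\cF \in \Pure$, there are natural isomorphisms
\[
 L_y(\cF) \cong \im(i_y^!\cF \to i_y^*\cF)\{-\ell(y)\} \cong \Hom^\bullet_{\Dmix}(\cP_y, \cF).
\]
Moreover, $\End^\bullet(\theta_xL_y) \cong \End^\bullet_{\Dmix}(\cP_y \ast \cE_x)^\opp$.
\end{prop}
\begin{proof}
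By {\bf (M2)}, the map $i_y^!\cE_w \to i_y^*\cE_w$ is zero for $w \ne y$. For $w = y$, it is an isomorphism of lines in degree $-\ell(y)$. This gives the first isomorphism. By {\bf (M1)},
\[
 \Hom_{\Dmix}(\cP_y, \cE_w\{k\}[j]) \cong \Ext^{j+k}_{\Pmix}(\cP_y, \cE_w\langle -k \rangle),
\]
which is $\C$ if $w = y$ and $j = k = 0$, and zero otherwise. This gives the second isomorphism. It also shows that applying $\cG \mapsto \Hom^\bullet(\cG,-)$ to the terms of $\cP_y$ produces a projective resolution of $L_y$. By adjunction, $\cP_y \ast \cE_x$ produces a projective resolution of $\theta_xL_y$. The last claim now follows from the Yoneda lemma.
\end{proof}

On $G/B$, the proof of the first isomorphism applies equally to the usual stalk and costalk at a point of the Schubert cell of $y$.

\subsection{Reduction to one pure object}
\label{ss:reduction}
We first recall a standard constraint on the top and socle of $\theta_xL_y$.

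\begin{lem} \label{lem:socle}
If a shift of $L_u$ is a submodule or a quotient of $\theta_xL_y$, then
\begin{equation} \label{eq:occurs}
 \cE_y \text{ occurs in } \cE_u \ast \cE_{x^{-1}}, \quad\text{and}\quad \cE_u \text{ occurs in } \cE_y \ast \cE_x.
\end{equation}
Any $u$ satisfying~\eqref{eq:occurs} lies in the right cell of $y$, and every right descent of $x$ is a right descent of $u$.
\end{lem}
\begin{proof}
We have $(\theta_xL_y)(\cE_u) \ne 0$, which is the first condition. By adjunction, there is a nonzero map in one direction between $\theta_{x^{-1}}L_u$ and a shift of $L_y$. Hence $(\theta_{x^{-1}}L_u)(\cE_y) \ne 0$, which is the second condition. The two conditions compare $u$ and $y$ in both directions in the right preorder. The last claim holds because the Kazhdan--Lusztig basis elements with a given right descent span a left ideal.
\end{proof}

\begin{prop} \label{prop:reduction}
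Suppose that no $u \ne y$ satisfies~\eqref{eq:occurs}, and let $C = \End^\bullet(\cE_y)$. Then evaluation at $\cE_y$ is an isomorphism of graded algebras
\[
 \End^\bullet(\theta_xL_y) \simto \End^\bullet_C\bigl(L_y(\cE_y \ast \cE_{x^{-1}})\bigr).
\]
\end{prop}
\begin{proof}
Let $M = \theta_xL_y$ and $V = M(\cE_y)$. The evaluation functor has left and right adjoints
\[
 V_! = \Hom^\bullet(\cE_y,-) \otimes_C V, \qquad V_* = \Hom^\bullet_C(\Hom^\bullet(-,\cE_y), V).
\]
The adjunction maps $V_! \to M \to V_*$ are isomorphisms on $\cE_y$. So the cokernel of the first map and the kernel of the second have no composition factor $L_y\{k\}$. By Lemma~\ref{lem:socle}, both vanish. Thus $M$ is the intermediate extension $\im(V_! \to V_*)$. This image is functorial in $V$, so every endomorphism of $V$ extends to $M$. The extension is unique because $V_! \to M$ is surjective.
\end{proof}

\subsection{Semisimplicity}
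\label{ss:semisimple}
The next result is not needed in~\S\ref{s:typeA}. It shows that, in every type, $\theta_xL_y$ is indecomposable exactly when $\End^0(\theta_xL_y) = \C$.

\begin{thm} \label{thm:semisimple}
For all $x, y \in W$, we have $\End^k(\theta_xL_y) = 0$ for $k < 0$, and the algebra $\End^0(\theta_xL_y)$ is semisimple.
\end{thm}

For Weyl groups, the vanishing can also be obtained from Koszul--Ringel duality; see~\cite{KMM}.

\begin{proof}
Everything is defined over $\R$, and both claims are preserved by complexification, so we work over $\R$. View $M = \theta_xL_y$ as a functor on Soergel bimodules, and let $\D$ be the duality on these. For a bimodule $Q$, the identifications $\D(Q \otimes_R B_{x^{-1}}) \cong \D Q \otimes_R B_{x^{-1}}$ and $L_y(\D(-)) \cong L_y(-)^*$ give an isomorphism
\begin{equation} \label{eq:dual}
 M(\D Q) \cong M(Q)^*,
\end{equation}
natural in $Q$. For $Q = B_u \cong \D B_u$, this is the nondegenerate symmetric form on $M(B_u)$ induced by the intersection form on $B_u \otimes_R B_{x^{-1}}$.

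Let $\rho \in R$ be a dominant regular linear form. Right multiplication by $\rho$ is an endomorphism of $B_u$. It therefore induces an operator $\rho$ of degree $2$ on $M(B_u)$ that commutes with all endomorphisms of $M$. On $B_u \otimes_R B_{x^{-1}}$, this is multiplication by $\rho$ in the middle. The relative hard Lefschetz theorem and Hodge--Riemann relations of Elias--Williamson~\cite{EW21} state that, for all $j \ge 0$:
\begin{enumerate}
 \item the map $\rho^j\colon M(B_u)^{-j} \to M(B_u)^j$ is an isomorphism;
 \item the form $(v, \rho^jv')$ is definite on $P_u^j := M(B_u)^{-j} \cap \ker\rho^{j+1}$.
\end{enumerate}
By (1), the spaces $P_u^j$ generate $M(B_u)$ under $\rho$. So an endomorphism of $M$ that kills every $P_u^j$ is zero.

Let $\varphi \in \End^{-k}(M)$ with $k > 0$. Then $\varphi(P_u^j)$ lies in degree $-j-k$ and is killed by $\rho^{j+1}$. It is zero by (1), so $\varphi = 0$.

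Now let $\varphi$ lie in the Jacobson radical of $\End^0(M)$. Transposing $\varphi$ by~\eqref{eq:dual} gives $\varphi^* \in \End^0(M)$. Both maps preserve $P_u^j$, where they are adjoint for the form in (2). The element $\varphi^*\varphi$ is nilpotent and self-adjoint, so it kills $P_u^j$. By definiteness, $\varphi$ also kills $P_u^j$. Hence $\varphi = 0$.
\end{proof}

\section{Symmetric groups}
\label{s:typeA}

Throughout this section, fix integers $p, r \ge 2$ and $0 < c_1, \ldots, c_r < p$. Set
\[
 m = pr, \qquad n = mr, \qquad d_i = c_1 + \cdots + c_i, \qquad \Lambda = \Lambda^{c_1}\C^p \otimes \cdots \otimes \Lambda^{c_r}\C^p.
\]
Note that $d_r < m$. Let $y$ be the longest element of $(\fS_m)^r \subset \fS_n$.

\begin{thm} \label{thm:main}
There exists $x \in \fS_n$ such that $\End^k(\theta_xL_y) = 0$ for $k < 0$ and
\[
 \End^0(\theta_xL_y) \cong \End_{\GL_p}(\Lambda).
\]
The same holds when $x$ and $y$ are viewed in $\fS_{n'}$, for any $n' \ge n$.
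\end{thm}

The proof occupies~\S\ref{ss:correspondence}--\ref{ss:proof}. Overall shifts do not affect endomorphism algebras, and we suppress them from now on.

\subsection{A correspondence}
\label{ss:correspondence}
Let $P \subset G$ be the stabilizer of the standard flag $\C^m \subset \C^{2m} \subset \cdots \subset \C^n$. Then $\cE_y$ is the constant sheaf on $P/B$.

\begin{defn}
Let $\cY$ be the variety of tuples $(V_i, Z_i, Y_i, U_i, U'_i)_{1 \le i \le r}$ of subspaces of $\C^n$ with
\begin{gather*}
 \dim V_i = \dim U_i = im, \qquad \dim Z_i = im - d_i, \\
 \dim Y_i = im - c_i, \qquad \dim U'_i = im - p,
\end{gather*}
satisfying the following inclusions, where $V_0 = U_0 = 0$:
\[
 V_{i-1} \subset Z_i \subset V_i, \qquad U_{i-1} \subset Z_i \subset Y_i, \qquad U_{i-1} \subset U'_i \subset Y_i \subset U_i.
\]
Define $G$-equivariant maps $a\colon \cY \to X_1$ and $b\colon \cY \to X_2$ to partial flag varieties by sending a tuple to
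\[
 (V_1 \subset \cdots \subset V_{r-1} \subset Z_r) \quad\text{and}\quad (U'_1 \subset U_1 \subset U'_2 \subset \cdots \subset U_{r-1} \subset U'_r),
\]
respectively.
\end{defn}

The map $a$ is a tower of Grassmann bundles. Indeed, a point of a fiber is obtained by the following successive choices:
\begin{enumerate}
 \item[(T1)] $Z_i$ between $V_{i-1}$ and $V_i$, for $i < r$;
 \item[(T2)] $U_i$ between $Z_i$ and $Z_{i+1}$, for $i < r$;
 \item[(T3)] $Y_i$ between $Z_i$ and $U_i$, for $i \le r$;
 \item[(T4)] $U'_i$ between $U_{i-1}$ and $Y_i$, for $i \le r$.
\end{enumerate}
In particular, $\cY$ is smooth and projective.

Let $\Phi = b_*a^*$. This is the integral transform with kernel $\cK = (a,b)_*\uC_{\cY}$. Stabilizers for the action of $G$ on $X_1 \times X_2$ are connected. So the equivariant decomposition theorem~\cite{BBD, BL} gives $\cK \cong \bigoplus_j \cK_j$, where each $\cK_j$ is a shift of the intersection complex of a $G$-orbit. Write
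\begin{equation} \label{eq:Phi}
 \Phi \cong \bigoplus_j \Phi_j
\end{equation}
for the resulting decomposition. It is valid equivariantly for any closed subgroup of $G$.

Let $\Sigma_1 \subset X_1$ (resp.~$\Sigma_2 \subset X_2$) be the closed $P$-orbit defined by $V_i = \C^{im}$ (resp.~$U_i = \C^{im}$) for all $i$. The preimage of $\Sigma_k$ under the projection $\pi_k\colon G/B \to X_k$ is $P/B$. Fix a point $o \in \Sigma_2$ in the image of the Schubert cell of $y$.

Let $E = (\C^p)^{\oplus r}$. Choose an identification $\C^n \cong E^{\oplus r}$ such that $\C^{im}$ is the sum of the first $i$ copies of $E$, and such that, at the point $o$, the subspace $U'_i/U_{i-1} \subset E$ is the kernel of the $i$-th projection $E \to \C^p$. The torus $T = (\C^\times)^r$ acts on $E$ by scaling its $r$ summands. Let it act in the same way on every copy of $E$ in $\C^n$. Then $T \subset P$, and $T$ fixes $o$.

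The orbit $\Sigma_1$ is the Grassmannian of quotients of $E$ of dimension $d_r$. Let $\Gamma$ be the product of the Grassmannians of quotients of $\C^p$ of dimensions $c_1, \ldots, c_r$. Taking direct sums gives an embedding
\[
 \Gamma \hookrightarrow \Sigma_1,
\]
whose image is a connected component of the fixed locus $\Sigma_1^T$.

\subsection{Multiplicity spaces}
\label{ss:multiplicity}
Let $\iota\colon \Sigma_2 \hookrightarrow X_2$ be the inclusion, and let $A$ be either $T$ or the trivial group. For an $A$-equivariant complex $\cG$ on $X_2$, set
\[
 \sm_A(\cG) := \im\bigl(H_A^\bullet((\iota^!\cG)_o) \to H_A^\bullet((\iota^*\cG)_o)\bigr).
\]
We omit $A$ when it is trivial. The cell of $y$ is open in $\pi_2^{-1}(\Sigma_2)$. So Proposition~\ref{prop:simple} and smooth base change give a natural isomorphism
\begin{equation} \label{eq:Lm}
 L_y(\pi_2^*\cG) \cong \sm(\cG)
\end{equation}
for direct sums $\cG$ of shifted intersection complexes of Schubert varieties. For such $\cG$, we have $\sm(\cG) \ne 0$ if and only if $\uC_{\Sigma_2}$ occurs in $\cG$.

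The ring $H_A^\bullet(\Sigma_1)$ acts on $\uC_{\Sigma_1}$, and hence by functoriality on $\sm_A(\Phi\uC_{\Sigma_1})$.

\begin{prop} \label{prop:euler}
There is an isomorphism of graded $H_A^\bullet(\Sigma_1)$-modules
\[
 \sm_A(\Phi\uC_{\Sigma_1}) \cong H_A^\bullet(\Gamma),
\]
where the action on the right is by restriction along $\Gamma \hookrightarrow \Sigma_1$.
\end{prop}
\begin{proof}
Let $\cX = a^{-1}(\Sigma_1)$ and $f = b|_{\cX}$. Then $\cX$ is smooth, $\Phi\uC_{\Sigma_1} = f_*\uC_{\cX}$, and $H_A^\bullet(\Sigma_1)$ acts by cup product after pullback along $a$.

The subvariety $f^{-1}(\Sigma_2) \subset \cX$ is obtained by making the choice $U_i = V_i$ at stage (T2). This choice is a section of that stage, and the later stages are smooth. Therefore $f^{-1}(\Sigma_2)$ is smooth, with normal bundle
\[
 \cN = \bigoplus_{i=1}^{r-1} \Hom(V_i/Z_i, Z_{i+1}/V_i).
\]
Let $F = f^{-1}(o)$. By proper base change and the Thom isomorphism, the map defining $\sm_A(f_*\uC_{\cX})$ is multiplication by the Euler class $e_A(\cN|_F)$ on $H_A^\bullet(F)$.

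We now describe $F$. Put $\bar Z_i = Z_i/V_{i-1}$ and $\bar Y_i = Y_i/V_{i-1}$, and view these as subspaces of $E$. Then $F$ parametrizes pairs $\bar Z_i \subset \bar Y_i$ of codimensions $d_i$ and $c_i$, for $1 \le i \le r$, such that $\bar Y_i$ contains the kernel of the $i$-th projection. The quotients $E/\bar Y_i$ define a map $q\colon F \to \Gamma$. We have $\bar Z_1 = \bar Y_1$, and $q$ is a fiber product of Grassmann bundles recording $\bar Z_2, \ldots, \bar Z_r$.

The dual of $\cN|_F$ is, $T$-equivariantly,
\[
 \bigoplus_{i=1}^{r-1} \Hom(\bar Z_{i+1}, E/\bar Z_i).
\]
It has an invariant section $s = (s_i)$, where $s_i$ is the composition $\bar Z_{i+1} \subset E \to E/\bar Z_i$. Fix a point of $\Gamma$, and put $K_i = \bar Y_1 \cap \cdots \cap \bar Y_i$. This subspace has codimension $d_i$, because the $\bar Y_j$ impose conditions on different summands of $E$. In particular, the natural map $\bar Y_{i+1}/K_{i+1} \to E/K_i$ is an isomorphism.

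Suppose that $\bar Z_i = K_i$. Then $s_i$ vanishes if and only if $\bar Z_{i+1} = K_{i+1}$. At this point, the derivative of $s_i$ in the variable $\bar Z_{i+1}$ is the isomorphism
\[
 \Hom(K_{i+1}, \bar Y_{i+1}/K_{i+1}) \simto \Hom(K_{i+1}, E/K_i).
\]
By induction on $i$, the zero locus of $s$ is the image of the section $\sigma\colon \Gamma \to F$ of $q$ given by $\bar Z_i = K_i$. Since $s_i$ depends only on $\bar Z_i$ and $\bar Z_{i+1}$, the derivative of $s$ along the fiber of $q$ is block triangular, and so it is invertible. Thus $s$ is transverse to the zero section, and $e_A(\cN|_F) = \pm\sigma_*(1)$.

By the projection formula, multiplication by this class is $\pm\sigma_*\sigma^*$. Since $q\sigma$ is the identity, $\sigma^*$ is surjective and $\sigma_*$ is injective. Hence the image is isomorphic to $H_A^\bullet(\Gamma)$, with $H_A^\bullet(F)$ acting through $\sigma^*$. Finally, $a\sigma$ sends a point of $\Gamma$ to the quotient $E/K_r = \bigoplus_i E/\bar Y_i$, so it is the given embedding.
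\end{proof}

\begin{lem} \label{lem:one-summand}
There is exactly one summand $\Phi_0$ in~\eqref{eq:Phi} with $\sm(\Phi_0\uC_{\Sigma_1}) \ne 0$. It satisfies $\sm(\Phi_0\uC_{\Sigma_1}) \cong H^\bullet(\Gamma)$ as graded $H^\bullet(\Sigma_1)$-modules.
\end{lem}
\begin{proof}
We first show that $H_T^\bullet(\Gamma)$ is an indecomposable $H_T^\bullet(\Sigma_1)$-module. Let $\mathbb{K}$ be the fraction field of $H_T^\bullet(\mathrm{pt})$. Since $T$ acts trivially on $\Gamma$, the module $H_T^\bullet(\Gamma)$ is free over $H_T^\bullet(\mathrm{pt})$. It is therefore enough to prove indecomposability after extending scalars to $\mathbb{K}$. As $\Gamma$ is a component of $\Sigma_1^T$, the localization theorem shows that
\[
 H_T^\bullet(\Sigma_1) \otimes_{H_T^\bullet(\mathrm{pt})} \mathbb{K} \to H^\bullet(\Gamma) \otimes_\C \mathbb{K}
\]
is surjective. The target is a local ring because $\Gamma$ is connected, and the claim follows.

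By Proposition~\ref{prop:euler}, we have $H_T^\bullet(\Gamma) \cong \bigoplus_j \sm_T(\Phi_j\uC_{\Sigma_1})$ as $H_T^\bullet(\Sigma_1)$-modules. So only one of these terms is nonzero. Now $\Phi_j\uC_{\Sigma_1}$ is a summand of $f_*\uC_{\cX}$. Hence it is, $P$-equivariantly, a direct sum of shifted intersection complexes of $P$-orbits. If $\sm(\Phi_j\uC_{\Sigma_1}) \ne 0$, then one of these is a shift of $\uC_{\Sigma_2}$, and so $\sm_T(\Phi_j\uC_{\Sigma_1}) \ne 0$. Thus at most one $j$ contributes to $\sm(\Phi\uC_{\Sigma_1})$. We conclude by Proposition~\ref{prop:euler} for the trivial group.
\end{proof}

\subsection{Tensor products}
\label{ss:tensor}

\begin{lem}[cf.~\cite{Gin}] \label{lem:satake}
The $H^\bullet(\Sigma_1)$-module $H^\bullet(\Gamma)$ has no nonzero endomorphisms of negative degree. Its algebra of degree zero endomorphisms is isomorphic to $\End_{\GL_p}(\Lambda)$.
\end{lem}
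\begin{proof}
Identify $\C^p$ with $\C[z]/(z^p)$. Let $e$ be multiplication by $z$, and define $h$ by $h(z^k) = (2k-p+1)z^k$. These operators belong to a principal $\fsl_2$-subalgebra of $\fsl_p$.

Consider the Grassmannian of $c$-dimensional quotients of $\C^p$. Its cohomology is the ring of symmetric polynomials in the Chern roots $z_1, \ldots, z_c$ of the quotient bundle, modulo the span of the Schur polynomials $s_\kappa$ with $\kappa_1 > p - c$. Multiplication by the Vandermonde determinant identifies it with $\Lambda^c\C^p$. Under this identification, the power sum $z_1^k + \cdots + z_c^k$, for $k \ge 1$, acts as the Lie algebra element $e^k \in \fsl_p$.

The ring $H^\bullet(\Sigma_1)$ is generated by the power sums of the Chern roots of its quotient bundle, and power sums are additive in direct sums. Hence $H^\bullet(\Gamma) \cong \Lambda$, and module endomorphisms are the linear maps that commute with the Lie algebra action of $e, e^2, \ldots, e^{p-1}$. Up to a constant, the cohomological degree is the eigenvalue of $h$.

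An endomorphism of degree $k$ is thus a vector of weight $k$ in the $\fsl_2$-module $\End_\C(\Lambda)$, killed by $e$. If $k < 0$, it is zero. If $k = 0$, it commutes with the principal $\fsl_2$. Under the adjoint action of this subalgebra, $e^j$ generates a simple module of dimension $2j+1$. These dimensions, for $1 \le j < p$, are distinct and add up to $p^2-1$, so the modules span $\fsl_p$. Therefore the degree zero endomorphisms are exactly the maps commuting with $\fsl_p$. The center of $\GL_p$ acts on $\Lambda$ by scalars, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{ss:proof}
Let $\cK_0$ be the kernel of the functor $\Phi_0$ of Lemma~\ref{lem:one-summand}. The map $\pi_1 \times \pi_2$ is smooth with connected fibers. So $(\pi_1 \times \pi_2)^*\cK_0$ is the intersection complex of the orbit of $(B, wB)$, for some $w \in \fS_n$. Set $x = w^{-1}$. By base change,
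\begin{equation} \label{eq:factor}
 (-) \ast \cE_{x^{-1}} \cong \pi_2^*\Phi_0\pi_{1*}.
\end{equation}
The closure of this orbit is a union of fibers of $\pi_1 \times \pi_2$. Hence every simple reflection in the parabolic subgroup defining $X_1$ is a left descent of $w$, and so a right descent of $x$. This applies to $(j, j+1)$ whenever $j < (r-1)m$ and $m \nmid j$.

We first check the hypothesis of Proposition~\ref{prop:reduction}. Suppose that $u$ satisfies~\eqref{eq:occurs}. Recall two facts about the Robinson--Schensted correspondence~\cite[Chapter~6]{BB}. Two permutations lie in the same right cell if and only if they have the same insertion tableau. The transposition $(j,j+1)$ is a right descent if and only if $j+1$ lies in a lower row than $j$ in the recording tableau.

The tableaux of $y$ are rectangular, with $m$ rows and $r$ columns. By Lemma~\ref{lem:socle}, $u$ and $y$ have the same insertion tableau. By the same lemma, for each $i < r$, the entries $(i-1)m+1, \ldots, im$ of the recording tableau of $u$ lie in $m$ different rows. By induction on $i$, they fill the $i$-th column. The remaining entries fill the last column. This is also the recording tableau of $y$, so $u = y$.

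Next, we compute the module in Proposition~\ref{prop:reduction}. Put
\[
 C = \End^\bullet(\cE_y) = H^\bullet(P/B), \qquad C' = H^\bullet(\Sigma_1), \qquad V = H^\bullet(\Gamma).
\]
The map $P/B \to \Sigma_1$ is a bundle of flag varieties. By the Leray--Hirsch theorem, $C$ has a homogeneous $C'$-basis consisting of $1$ and elements of positive degree. This basis splits $\pi_{1*}\cE_y$ into shifted copies of $\uC_{\Sigma_1}$. It follows that the unit $\uC_{\Sigma_1} \to \pi_{1*}\cE_y$ induces an isomorphism of $C$-modules
\[
 C \otimes_{C'} \sm(\Phi_0\uC_{\Sigma_1}) \simto \sm(\Phi_0\pi_{1*}\cE_y).
\]
By~\eqref{eq:Lm}, \eqref{eq:factor}, and Lemma~\ref{lem:one-summand}, this says that $L_y(\cE_y \ast \cE_{x^{-1}}) \cong C \otimes_{C'} V$. Proposition~\ref{prop:reduction} now gives
\[
 \End^\bullet(\theta_xL_y) \cong \End^\bullet_C(C \otimes_{C'} V) \cong \Hom^\bullet_{C'}(V, C \otimes_{C'} V).
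\]
The last space is a direct sum of copies of $\End^\bullet_{C'}(V)$, one for each basis element of $C$, with degrees raised by the degree of that element. By Lemma~\ref{lem:satake}, it vanishes in negative degrees, and only the basis element $1$ contributes in degree zero. Hence the algebra map $\varphi \mapsto 1 \otimes \varphi$ is an isomorphism
\[
 \End_{\GL_p}(\Lambda) \cong \End^0_{C'}(V) \simto \End^0(\theta_xL_y).
\]

Finally, let $n' \ge n$. Pushforward along the closed embedding of flag varieties identifies $\Pure$ for $\fS_n$ with a full subcategory of $\Pure$ for $\fS_{n'}$, compatibly with convolution. Any $u$ satisfying~\eqref{eq:occurs} thus lies in $\fS_n$. So neither the hypothesis nor the right hand side of Proposition~\ref{prop:reduction} changes. This completes the proof of Theorem~\ref{thm:main}.

\subsection{$\mathsf{A}_7$ computations}
\label{ss:a7}
Take $p = r = 2$ and $c_1 = c_2 = 1$, so that $n = 8$. In this case we can identify $x$.

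\begin{prop} \label{prop:a7}
Let $x = 84216375$ and $y = 43218765$. The $\fsl_8$-module $\theta_xL(y)$ is a direct sum of two non-isomorphic indecomposable modules.
\end{prop}
\begin{proof}
The map $(a,b)$ remembers $V_1 \subset Z_2$, of dimensions $4, 6$, and $U'_1 \subset U_1 \subset U'_2$, of dimensions $2, 4, 6$. It forgets the subspaces $Z_1 = Y_1$ and $Y_2$, of dimensions $3$ and $7$. These are subject to
\[
 U'_1 \subset Z_1 \subset V_1 \cap U_1, \qquad Z_2 + U'_2 \subset Y_2.
\]
So a nonempty fiber is $(\mathbb{P}^1)^k$, where $k$ counts how many of the equalities $U_1 = V_1$ and $U'_2 = Z_2$ hold. In stages (T2) and (T4), each of $U_1$ and $U'_2$ moves in a projective plane. Hence these fibers sweep out a locus of codimension $2k$ in $\cY$, whose image has codimension $3k$ in the image of $\cY$. Thus $(a,b)$ is a small resolution of its image, and $\cK = \cK_0$.

At a general point of $\cY$, the intersections of $U'_1, U_1, U'_2$ with $V_1$ have dimensions $2, 3, 3$. Their intersections with $Z_2$ have dimensions $2, 4, 5$. The permutation $w = 43628571$ realizes these dimensions. It is longest in its double coset, since it decreases on each block of positions $\{1,2\}, \ldots, \{7,8\}$, and $w^{-1} = 84216375$ decreases on $\{1,2,3,4\}$, $\{5,6\}$, and $\{7,8\}$. So $w$ is the element of~\S\ref{ss:proof}. As $\End_{\GL_2}(\C^2 \otimes \C^2) \cong \C \times \C$, we conclude by Theorem~\ref{thm:main} and Remark~\ref{rmk:ks}.
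\end{proof}

\begin{rmk}
Here $\Gamma = \mathbb{P}^1 \times \mathbb{P}^1$, and $\Sigma_1$ is the Grassmannian of planes in $\C^4$. The generators of $H^\bullet(\Sigma_1)$ act on $H^\bullet(\Gamma) = \C[z_1,z_2]/(z_1^2,z_2^2)$ by $z_1+z_2$ and $z_1z_2$. The two summands of $\theta_xL(y)$ come from the submodules spanned by $\{1, z_1+z_2, z_1z_2\}$ and by $z_1 - z_2$.
\end{rmk}

\subsection{Applications}
\label{ss:applications}
By Remark~\ref{rmk:ks}, the indecomposable summands of the module in Theorem~\ref{thm:main} correspond to the simple summands of $\Lambda$, with the same multiplicities. Taking $p = r$ and all $c_i = 1$, Schur--Weyl duality gives the following.

\begin{cor}
For $r \ge 2$ and $n \ge r^3$, there exist $x, y \in \fS_n$ such that
\[
 \theta_xL(y) \cong \bigoplus_{\kappa \vdash r} N_\kappa^{\oplus f^\kappa},
\]
where the $N_\kappa$ are pairwise non-isomorphic indecomposable $\fsl_n$-modules, and $f^\kappa$ is the number of standard tableaux of shape $\kappa$.
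\end{cor}

We end by returning to the mixed derived category. Let $\cT_w \in \Pmix$ be the indecomposable tilting object attached to $w$.

\begin{cor}
For $x$ and $y$ as in Theorem~\ref{thm:main}, the objects $\cP_y \ast \cE_x$ and $\cT_{yw_0} \ast \cE_{w_0xw_0}$ of $\Dmix$ both have endomorphism algebra $\End_{\GL_p}(\Lambda)^\opp$. In particular, the convolution of an indecomposable tilting sheaf with a simple perverse sheaf can be decomposable in type $\mathsf{A}$.
\end{cor}
\begin{proof}
The claim for $\cP_y \ast \cE_x$ follows from Proposition~\ref{prop:simple}. Let $\Delta_{w_0}$ be the Rouquier complex of the longest element. By~\cite[Proposition~5.13, Theorem~5.16]{Mak}, $(-) \ast \Delta_{w_0}$ is an autoequivalence of $\Dmix$ sending $\cT_{yw_0}$ to $\cP_y$. Conjugation by $\Delta_{w_0}$ sends $B_x$ to $B_{w_0xw_0}$~\cite[Theorem~1.6]{EH}. So this autoequivalence sends $\cT_{yw_0} \ast \cE_{w_0xw_0}$ to $\cP_y \ast \cE_x$.
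\end{proof}

\providecommand{\dj}{d}
\end{document}
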